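# Lou's symmetry conjecture for the mKdV equation: finite rank and hidden phases of multi-wave solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou conjectured that, on an $n$-wave solution, the infinitely many $K$- and $\tau$-symmetries of an integrable equation reduce to translations of finitely many wave parameters, and that the $K$-symmetries reduce to the $n$ center translations. We decide both assertions for periodic $n$-waves of the modified Korteweg–de Vries (mKdV) equation that depend analytically on free wave numbers and frequencies. No solution formula or spectral hypothesis is assumed. The first assertion is true after adding finitely many parameters. The $K$-symmetries span a space of finite dimension $g$, so that every such wave is finite-gap, and all $K$- and $\tau$-symmetries are parameter translations in a family with $3g+1$ parameters. The second assertion holds exactly when $g=n$, and it is false in general. For every $n\ge2$, every value $g\ge n$ is attained by real, regular waves near any linearly independent pair of wave number and frequency vectors.

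## 1. Introduction

The mKdV equation is one of the basic integrable models of dispersive waves. It has infinitely many conservation laws [1], and its recursion operator generates two infinite sequences of symmetries, the $K$-symmetries and the $\tau$-symmetries [2,3]. Only the first few of them have an evident physical meaning.

Lou [4] proposed to interpret the others through $n$-wave solutions $u=U(\xi_1,\dots,\xi_n)$, where $\xi_i=k_ix+\omega_it+c_i$. The centers $c_i$ and wave numbers $k_i$ are arbitrary, and periodic waves carry further parameters on which the frequencies depend. His conjecture says that all $K$- and $\tau$-symmetries are linear combinations of finitely many parameter translations. In its sharp form it says that the center translations suffice for the $K$-symmetries. For the mKdV equation, Hao and Lou [5] decomposed the $K$-symmetries of the $n$-soliton and the $\tau$-symmetries of the one- and two-soliton. They then used the sharp form as a constraint for finding multi-wave solutions. Later work treats solitons of the AKNS, KP, mKP, BKP and CKP equations [6–8].

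Several older results are closely related. Fioravanti and Stanishkov [9] restricted the Virasoro symmetries of the mKdV hierarchy to solitons. On an algebro-geometric solution the higher flows are linear flows on a torus [10,11], and Grinevich and Orlov computed the action of the nonisospectral KdV symmetries on such solutions (see [12]). All these results start from a solution whose formula or spectral curve is already known. The conjecture starts only from the form $U(\xi_1,\dots,\xi_n)$. For general multiphase families, finiteness of the kernel of the linearized operator appears in Whitham theory as part of a regularity hypothesis [13].

Our main result, Theorem 1, derives the finiteness of the symmetries from the wave form alone. Its starting point is the argument of Pinkall and Sterling [14] and Hitchin [15] that doubly periodic solutions of *elliptic* integrable equations have finite type. The mKdV equation is not elliptic, and for $n\ge3$ its linearization differentiates in only two directions of the torus. We overcome the first difficulty by making the wave numbers complex, and the second by detuning the frequencies from a resonance. Theorem 2 shows that the sharp form fails. The examples are finite-gap waves with resonant phases; deformations that preserve the periods of such waves were studied in [16].

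Section 2 interprets the symmetries of any solution on which the $K$-symmetries span a finite-dimensional space. Section 3 proves that periodic $n$-waves have this property. Section 4 constructs the counterexamples, and Section 5 discusses the scope of the results.

## 2. Physical interpretations of the $K$-symmetries and $\tau$-symmetries for solutions of finite rank

The mKdV equation and its symmetry equation are
$$u_t=u_{xxx}+6u^2u_x,\tag{1}$$
$$\sigma_t=\sigma_{xxx}+6(u^2\sigma)_x.\tag{2}$$
All solutions below are analytic. With $\Phi=\partial_x^2+4u^2+4u_x\partial_x^{-1}u$, the two sequences of symmetries are
$$K_m=\Phi^{m-1}u_x,\qquad \tau_m=\Phi^{m-1}(u+xu_x+3tu_t),\qquad m\ge1.$$
For a symmetry $\sigma$, the expression $\partial_x^{-1}(u\sigma)$ means a potential $\varphi$ with
$$\varphi_x=u\sigma,\qquad \varphi_t=u\sigma_{xx}-u_x\sigma_x+u_{xx}\sigma+6u^3\sigma .$$
Then $\Phi\sigma$ is again a symmetry. For the $K_m$ we take $\varphi$ to be a differential polynomial without constant term. For the $\tau_m$ any constants are allowed; changing them adds a combination of $K$-symmetries.

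We use the following standard facts [2,3]. A prime denotes the Fréchet derivative.

* **(a)** $K_m=\partial_xG_m$, where $G_m$ is $\partial_x^{2m-2}u$ plus terms of lower order. It is a homogeneous differential polynomial of weight $2m-1$ when $u$ and $\partial_x$ have weight one. The operator $G_m'$ is formally self-adjoint, and each product $G_lK_m$ is a total $x$-derivative.
* **(b)** $K_l'[K_m]=K_m'[K_l]$, and hence $G_l'[K_m]=G_m'[K_l]$.
* **(c)** $\Phi'[K_m]=K_m'\Phi-\Phi K_m'$ as pseudodifferential operators.

We begin with the $n$-soliton of [5], with distinct $k_j>0$ and $\xi_j=k_jx+k_j^3t+c_j$. Near $x=-\infty$ it is a convergent power series in the $e^{\xi_j}$ with linear part $\pm2\sum_jk_je^{\xi_j}$. The next formula gives for all $n$ the decomposition found in [5] for $n\le2$. The corresponding action in other coordinates is in [9].

**Proposition 1.** *On the $n$-soliton, with $\partial_x^{-1}=\int_{-\infty}^x$,*
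$$K_m=\sum_{j=1}^nk_j^{2m-1}u_{c_j},\qquad \tau_m=\sum_{j=1}^n\left(k_j^{2m-1}u_{k_j}+(2m-2)k_j^{2m-2}u_{c_j}\right).$$

*Proof.* Both sides of each identity solve (2). They are series of terms $P_\ell(x,t)e^{\ell\cdot\xi}$ with $\ell\in\mathbb Z_{\ge0}^n\setminus\{0\}$ and $P_\ell$ polynomial. Since the $c_j$ are arbitrary, we may compare coefficients for each $\ell$.

On the terms with $\sum_j\ell_j=1$, the operator $\Phi$ acts as $\partial_x^2$, and $\tau_1=\sum_jk_j\partial_{k_j}u$. As $\partial_x^2$ commutes with $k_j\partial_{k_j}$, these terms agree on the two sides. A nonzero term of the difference with least $\sum_j\ell_j$ would solve $\sigma_t=\sigma_{xxx}$. The top-degree part of $P_\ell$ would then give $\sum_j\ell_jk_j^3=(\sum_j\ell_jk_j)^3$, which is impossible when $\sum_j\ell_j\ge2$. ∎

For $n=2$, the expression for $\tau_2$ in [5] is our $\tau_2-4(k_1+k_2)K_1$, which corresponds to another integration constant.

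Now let $u$ be any solution. Let $\mathcal K(u)$ be the span, with constant coefficients, of the functions $K_m|_u$ of $(x,t)$. We call $\dim\mathcal K(u)$ the **rank** of $u$. We shall twice use the following remark: if $c(t)u_x$ solves (2), then $\dot c\,u_x=0$, so $c(t)u_x$ is a constant multiple of $K_1$.

**Lemma 1.** *If $u$ has finite rank $g$, then $K_1,\dots,K_g$ form a basis of $\mathcal K(u)$. Thus $u$ satisfies a stationary equation*
$$Z:=K_{g+1}-\sum_{j=1}^ga_jK_j=0.\tag{3}$$

*Proof.* If $\sum_j b_jK_j$ vanishes on $u$, the recursion gives $\sum_j b_jK_{j+1}=c(t)u_x$, which is a constant multiple of $K_1$. So once $K_{r+1}$ lies in the span of $K_1,\dots,K_r$, all later $K_m$ do too. ∎

Finite rank therefore means finite-gap in the sense of Novikov and Lax [10,11], with singular spectral curves allowed. For such solutions the $\tau$-symmetries also have a finite interpretation.

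**Proposition 2.** *Let $u$ have finite rank $g$. Near any point $(x_0,t_0)$, the common solutions of (1) and (3) form an analytic family with the $3g+1$ parameters*
$$a_1,\dots,a_g,\qquad \partial_x^ju(x_0,t_0),\quad 0\le j\le2g.$$
*On $u$, every $K_m$ and every $\tau_m$ is a constant linear combination of the derivatives with respect to these parameters.*

*Proof.* Equation (3) is an ordinary differential equation of order $2g+1$ with leading coefficient one. By (b), equation (1) defines a vector field on its phase space that commutes with the $x$-flow. This gives the family.

Let $\mathcal T$ be the space of solutions $\sigma$ of (2) with $Z'[\sigma]\in\mathcal K(u)$. Suppose that $\sigma\in\mathcal T$ and $Z'[\sigma]=\sum_{j\le g}b_jK_j$. Subtract from $\sigma$ the parameter derivative that has $\delta a_j=b_j$ and the same $x$-derivatives of orders $0,\dots,2g$ at $(x_0,t_0)$. The difference solves (2) and is annihilated by $Z'$. Its $x$-derivatives of orders $0,\dots,2g$ therefore satisfy homogeneous linear ordinary differential equations in $x$ and in $t$ with zero data, and so vanish. Hence every element of $\mathcal T$ is a parameter derivative.

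By (b), $Z'[K_m]=K_m'[Z]=0$ on $u$, so $K_m\in\mathcal T$. Homogeneity gives
$$K_m'[\tau_1]=(x\partial_x+3t\partial_t+2m)K_m,$$
so $\tau_1\in\mathcal T$. It remains to show that $\Phi\mathcal T\subset\mathcal T$.

On $u$ we have $\Phi'[Z]=0$, so $Z'\Phi=\Phi Z'$ by (c). Both sides are differential operators. For the left side this follows from $Z'[u_x]=0$. For the right side, write $uZ=\partial_xQ$ by (a), which gives $uZ'=\partial_xQ'$ on $u$. The identity can thus be applied to functions, with $Q'[\sigma]$ as the $x$-primitive of $uZ'[\sigma]$. For $\sigma$ as above it gives
$$Z'[\Phi\sigma]=\sum_jb_jK_{j+1}+c(t)u_x .$$
Linearizing $Z_t=K_2'[Z]$ at $u$, where $Z=0$, shows that $Z'$ maps solutions of (2) to solutions of (2). So $c(t)u_x$ solves (2) and is a constant multiple of $K_1$. Thus $\Phi\sigma\in\mathcal T$. ∎

## 3. Finite rank of $n$-wave solutions

Let $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. A **periodic $n$-wave** is given by a real-analytic function $U$ on $\mathbb T^n$, with $U_{\xi_1},\dots,U_{\xi_n}$ linearly independent, such that
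$$u=U(kx+\omega t+c)$$
solves (1) for all $c\in\mathbb R^n$. The sharp form of the conjecture [4,5] is
$$K_m=\sum_{i=1}^na_{mi}\,u_{c_i},\qquad m=1,2,\dots,\tag{4}$$
with coefficients independent of $x$ and $t$.

A **full family** is a family $U(\xi;s)$ of periodic $n$-waves that is real-analytic in $(\xi,s)$, where $s=(k,\omega,\mu)$ ranges over a connected open set. Here $\mu$ stands for finitely many further parameters, possibly none. In the notation of [4], this means that the frequencies can be used in place of the periodic parameters $m_i$. The **rank of a family** is the supremum of the ranks of its solutions.

**Theorem 1.** *Every full family of periodic $n$-waves has finite rank. For $n=2$, the same holds for every connected analytic family in which the ratio $k_1:k_2$ is not constant.*

For $n=1$ there is nothing to prove, because $kK_2=\omega K_1$. Let $n\ge2$, and put
$$D=k\cdot\nabla,\qquad L(s)V=\omega\cdot\nabla V-D^3V-6D(U^2V).$$
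Replacing $\partial_x$ by $D$ turns $K_m$ into a function $K_m[U]$ on $\mathbb T^n$, and (2) becomes
$$L(s)K_m[U]=0.\tag{5}$$
It suffices to bound the dimension of the span of these functions uniformly in $s$.

Since $\mathbb T^n$ is compact, $U$ extends holomorphically in $s$ to a complex ball around any real parameter value, and (5) persists there. Functions $V_1,\dots,V_r$ on the torus are linearly independent if and only if
$$\det\big(V_j(\xi^{(i)})\big)_{i,j=1}^r\ne0\tag{6}$$
for some points $\xi^{(1)},\dots,\xi^{(r)}$. When the $V_j$ are among the $K_m[U]$, these determinants are analytic in $s$.

### 3.1. Two-wave solutions

**Lemma 2.** *Let $k\in\mathbb C^2$ have linearly independent real and imaginary parts. Let $M=-D^3+B$ on $\mathbb T^2$, where $B$ is a differential operator of order at most one with smooth coefficients. Then*
$$\mathcal N=\{v\in C^\infty(\mathbb T^2): M^jv=0\text{ for some }j\}$$
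*has finite dimension.*

*Proof.* We have $|\ell\cdot k|\ge c|\ell|$ for $\ell\in\mathbb Z^2$, and $\|Bv\|_{L^2}\le C\|v\|_{H^1}$, with $c,C>0$. Consider the discs with centers $(i\ell\cdot k)^3$ and radii $2C(1+|\ell|^2)^{1/2}$. Those that meet $\{|w|\le R^3\}$ have $|\ell|=O(R)$, so their total area is $O(R^4)$. For large $R$ this is less than $\pi R^6$. Hence some $w\in\mathbb C$ lies outside all the discs.

For this $w$, the operator $w-D^3:H^3\to L^2$ is invertible and $\|B(w-D^3)^{-1}\|\le\frac12$. So $T=(M+w)^{-1}$ exists and is compact on $L^2$. If $M^jv=0$, then $(I-wT)^jv=0$. By the Riesz theory of compact operators, these vectors form a finite-dimensional space. ∎

*Proof of Theorem 1 for $n=2$.* Work in a complex ball on which $k_2\neq0$. The nonconstant holomorphic function $k_1/k_2$ is nonreal on a nonempty open set. There Lemma 2 applies to $L(s)$, so the span of the $K_m[U]$ has finite dimension at each point. By (6), the set where this dimension is at most $r$ is closed. By Baire's theorem it has an interior point for some $r$. All determinants of size $r+1$ then vanish identically, on the ball and hence on the connected real parameter set. ∎

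### 3.2. Solutions with three or more waves

*Proof of Theorem 1 for $n\ge3$.*

**Step 1: a complex resonant point.** Choose a real parameter $(k^0,\omega^0,\mu^0)$ for which $k^0$ and $\omega^0$ are rational and linearly independent. After a change of phases by a matrix in $GL_n(\mathbb Z)$, both vectors lie in $\mathbb R^2\times\{0\}$. Write $\xi=(z,y)\in\mathbb T^2\times\mathbb T^{n-2}$. For a small $\delta>0$ put
$$k^*=k^0+i\delta\omega^0,\qquad s^*=(k^*,\omega^0,\mu^0).$$
Fix $\nu\in\mathbb R^{n-2}$ with rationally independent components. On the complex line
$$s(\varepsilon)=\big(k^*,\ \omega^0+\varepsilon(0,0,\nu),\ \mu^0\big)\tag{7}$$
the linearized operator is
$$L=M(y,\varepsilon)+\varepsilon\,\nu\cdot\nabla_y,\qquad M(y,\varepsilon)V=\omega^0\cdot\nabla_zV-D^3V-6D(U^2V),\tag{8}$$
with $D=k^*\cdot\nabla_z$. The operator $M$ differentiates only in $z$, and Lemma 2 applies to $M_0=M(0,0)$. Let $\mathcal N$ be the corresponding space and $d=\dim\mathcal N$.

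Suppose that $r$ of the functions $K_m[U]$ are linearly independent at some real parameter. We shall prove that $r\le d$.

**Step 2: passing to the line (7).** Let $\Sigma$ be a complex affine subspace through $s^*$, and let $\mathcal O_\Sigma$ be the ring of holomorphic germs on $\Sigma$ at $s^*$. A *solution over $\Sigma$* is a function $V(\xi,s)$, with $s\in\Sigma$, that is holomorphic near $\mathbb T^n\times\{s^*\}$ and satisfies $LV=0$. Since $L$ contains no derivatives in $s$, these solutions form an $\mathcal O_\Sigma$-module.

By linear algebra over the fraction field, $r$ solutions are independent over $\mathcal O_\Sigma$ exactly when some determinant (6) is a nonzero germ. By assumption and analytic continuation, there are $r$ independent solutions over the whole parameter space.

We claim that if there are $r$ independent solutions $V_1,\dots,V_r$ over $\Sigma$, then there are $r$ independent solutions over any hyperplane $\Sigma'\subset\Sigma$ through $s^*$. Take affine coordinates $(s',\zeta)$ with $\Sigma'=\{\zeta=0\}$, and fix a nonzero determinant (6). If the restrictions to $\Sigma'$ are independent, we are done. Otherwise $\sum_jb_j(s')V_j$ vanishes at $\zeta=0$ for some $b_j\in\mathcal O_{\Sigma'}$ with, say, $b_r\ne0$. Replace $V_r$ by
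$$\zeta^{-1}\sum_jb_j(s')V_j .$$
This is again a solution over $\Sigma$. The determinant is multiplied by $b_r(s')/\zeta$. It remains holomorphic and nonzero, and its order of vanishing along $\Sigma'$ drops by one. The procedure must therefore stop, which proves the claim.

Applying the claim repeatedly, we obtain $r$ solutions over the line (7) that are independent over the ring $\mathbb C\{\varepsilon\}$ of convergent power series.

**Step 3: counting solutions over the line.** Let $P:L^2(\mathbb T^2)\to\mathcal N$ be the orthogonal projection. We show that the $\mathbb C\{\varepsilon\}$-linear map
$$V(z,y,\varepsilon)\longmapsto PV(\cdot,0,\varepsilon)\in\mathcal N\otimes\mathbb C\{\varepsilon\}\tag{9}$$
is injective on solutions over the line.

Let $V\ne0$ be such a solution, and put $f(z,\eta,\varepsilon)=V(z,\eta\nu,\varepsilon)$. The curve $\eta\mapsto\eta\nu$ is dense in $\mathbb T^{n-2}$, and $f$ is analytic in $\eta\in\mathbb R$. So the Taylor series of $f$ at $\eta=\varepsilon=0$ is nonzero. By (8),
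$$\varepsilon f_\eta+M(\eta\nu,\varepsilon)f=0 .$$
Let $\sum_{j=0}^mv_j(z)\eta^j\varepsilon^{m-j}$ be the nonzero homogeneous part of $f$ of lowest degree. The operator $\varepsilon\partial_\eta$ preserves the degree, so the terms of degree $m$ give
$$(j+1)v_{j+1}+M_0v_j=0\quad(0\le j\le m),\qquad v_{m+1}=0.$$
Thus $v_j=(-M_0)^jv_0/j!$. It follows that $v_0\ne0$ and $M_0^{m+1}v_0=0$, so $v_0\in\mathcal N$. The coefficient of $\varepsilon^m$ in (9) is therefore $Pv_0=v_0\ne0$.

Hence (9) is injective. Its target is a free module of rank $d$, so $r\le d$. ∎

**Remark.** Integrability was not used in Sections 3.1 and 3.2. Consider any equation $u_t=\partial_x^Nu+F(u,\dots,\partial_x^{N-2}u)$ with $N\ge3$ and $F$ polynomial. In Lemma 2, $B$ now has order at most $N-2$, and the discs that meet $\{|w|\le R^N\}$ have total area $O(R^{2N-2})$. The rest of the proof is unchanged. So on a full family with $n\ge2$, the differential-polynomial symmetries without explicit $x$ and $t$ span a space of bounded dimension. This covers the KdV, Gardner, Sawada–Kotera and Kaup–Kupershmidt equations.

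### 3.3. The center translations

The inclusion opposite to (4) does hold in general. The proof uses the Hamiltonian structure of stationary equations, due to Bogoyavlenskii and Novikov [17].

**Proposition 3.** *If a periodic $n$-wave has finite rank and $k_1,\dots,k_n$ are rationally independent, then $u_{c_i}\in\mathcal K(u)$ for all $i$.*

*Proof.* The line $\xi=kx+c$ is dense, so we identify functions on the torus with functions of $x$. Put $G=G_{g+1}-\sum_ja_jG_j$, so that $Z=\partial_xG$. By (3), $G[U]$ equals a constant $e$.

The operator $G'$ is formally self-adjoint of order $2g$, with leading coefficient one. Its Lagrange bracket, defined by
$$\partial_x\langle v,w\rangle=vG'[w]-wG'[v],$$
is a symplectic form on the $2g$-dimensional space $\ker G'$. Define $\langle\cdot,\cdot\rangle_j$ from $G_j'$ in the same way. Differentiating $G[U]=e$ gives $U_{\xi_i}\in\ker G'$. By (b), $G'[K_j]=G_j'[Z]$, so $K_j\in\ker G'$ as well. Also by (b), as differential polynomials,
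$$\partial_x\langle K_j,K_l\rangle=K_jG_l'[Z]-K_lG_j'[Z]=\partial_x\big(\langle K_j,Z\rangle_l-\langle K_l,Z\rangle_j\big).$$
None of the brackets has a constant term, so $\langle K_j,K_l\rangle=0$ on $u$. Thus $\mathcal K(u)$ is a Lagrangian subspace of $\ker G'$.

By (a), $K_j(G-e)=\partial_xI_j$ for a differential polynomial $I_j$. Linearizing at $u$ gives
$$\partial_xI_j'[v]=K_jG'[v]=\partial_x\langle K_j,v\rangle$$
for every function $v$. Both $I_j'[v]$ and $\langle K_j,v\rangle$ are differential operators in $v$, so they are equal. Since $I_j[U]$ is constant on the torus, $\langle K_j,U_{\xi_i}\rangle=\partial_{\xi_i}I_j[U]=0$ for all $j$. A vector orthogonal to a Lagrangian subspace belongs to it. ∎

**Corollary.** *The rank $g$ of a full family satisfies $n\le g<\infty$. On each of its solutions, all $K$- and $\tau$-symmetries are combinations of at most $3g+1$ parameter translations, namely those of Proposition 2. Relation (4) holds throughout the family if and only if $g=n$.*

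*Proof.* The first two assertions follow from Theorem 1 and Propositions 2 and 3. Relation (4) implies $g\le n$. Conversely, let $g=n$. For rationally independent $k_i$, the functions $K_m[U]$ and $U_{\xi_i}$ together span a space of dimension $n$. By (6) and continuity, they span at most $n$ dimensions for every parameter. Since the $U_{\xi_i}$ are independent, (4) follows. ∎

## 4. $n$-wave solutions with hidden phases

**Theorem 2.** *Let $g\ge n\ge2$, and let $k^0,\omega^0\in\mathbb R^n$ be linearly independent. There is a full family of periodic $n$-waves, defined for all $(k,\omega)$ near $(k^0,\omega^0)$, in which every solution has rank exactly $g$. For $g>n$, none of these solutions satisfies (4).*

We construct waves with $g$ phases, compute their rank, and then lock the phases to $n$ of them. The first step is a small-amplitude version of the planar Riemann–Hilbert construction of finite-gap solutions (see [18]). We give the details because reality, the exact rank and the frequency map are all needed.

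### 4.1. Auxiliary $g$-wave solutions

For $j=1,\dots,g$, take real parameters $\lambda_j$ near $j$, small real amplitudes $A_j$, and real phases $\theta_j$. Put $\lambda_{-j}=-\lambda_j$, $A_{-j}=A_j$, $\theta_{-j}=-\theta_j$ and $q_j=A_j^2$. For $j=\pm1,\dots,\pm g$, let $\Delta_j$ be the disc $|\lambda-j|<\frac13$. Outside $\Delta_j$ define
$$\rho_j=\sqrt{1+q_j(\lambda-\lambda_j)^{-2}},\qquad r_j=(\lambda-\lambda_j)\rho_j,$$
with $\rho_j$ close to one.

**Wave numbers and frequencies.** For $f^0=\lambda$ or $f^0=-\lambda^3$, we seek $f$ holomorphic outside the discs and $f_j$ holomorphic in $\Delta_j$ such that
$$f=f^0+O(\lambda^{-1}),\qquad f-f_j=(\rho_j-1)\big(f_j-f_j(\lambda_j)\big)\ \text{ on }\partial\Delta_j.\tag{10}$$
The Cauchy integral turns (10) into a linear equation in $L^2$ of the circles, whose operator is the identity plus $O(|q|)$. The Neumann series gives a unique solution, analytic in $(\lambda_j,q_j)$. By uniqueness, $f$ is odd, and the numbers $f_j(\lambda_j)$ are real and odd in $j$.

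Denote the two solutions by $p$ and $\Omega$, and the corresponding numbers $f_j(\lambda_j)$ by $\kappa_j$ and $w_j$. Then (10) says that
$$p=\kappa_j+r_jp_j,\qquad \Omega=w_j+r_j\Omega_j\quad\text{on }\partial\Delta_j,\tag{11}$$
with $p_j$ and $\Omega_j$ holomorphic in $\Delta_j$.

To first order in $q$, taking principal parts in (10) gives
$$f=f^0+\sum_l\frac{q_l\,\partial_\lambda f^0(\lambda_l)}{2(\lambda-\lambda_l)},\qquad f_j(\lambda_j)=f^0(\lambda_j)-\frac{q_j}4\partial_\lambda^2f^0(\lambda_j)+\sum_{l\ne j}\frac{q_l\,\partial_\lambda f^0(\lambda_l)}{2(\lambda_j-\lambda_l)},$$
where $l$ takes both signs. Hence
$$\kappa_j=\lambda_j+O(|q|),\qquad \frac{2(w_j+\kappa_j^3)}{3\kappa_j}=2\sum_{l=1}^gq_l-q_j+O(|q|^2).\tag{12}$$
The linear map $q\mapsto(2\sum_lq_l-q_j)_j$ has eigenvalues $-1$ and $2g-1$. So the map $(\lambda_j,q_j)_{j=1}^g\mapsto(\kappa_j,w_j)_{j=1}^g$ is an analytic diffeomorphism near $\lambda_j=j$, $q=0$.

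**The profile.** Let
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
so that $[H,J]=2E$, $[H,E]=2J$ and $[J,E]=2H$. Put
$$T_j=\exp\Big(\frac i2\arctan\frac{A_j}{\lambda-\lambda_j}\;E\Big).$$
Then
$$N_j:=r_jT_jHT_j^{-1}=(\lambda-\lambda_j)H-iA_jJ$$
is a polynomial in $\lambda$. We seek $Y=I+O(\lambda^{-1})$ holomorphic outside the discs and $Y_j$ holomorphic in $\Delta_j$ with
$$Y=Y_j\,e^{i\theta_jH/2}\,T_j\,e^{-i\theta_jH/2}\quad\text{on }\partial\Delta_j.\tag{13}$$
The jump is $I+O(|A|)$ and has determinant one. So the Neumann series again gives a unique solution, analytic in all parameters, and $\det Y=\det Y_j=1$.

Uniqueness gives $Y(\lambda)=\overline{Y(-\bar\lambda)}=JY(-\lambda)J^{-1}$. The coefficient of $\lambda^{-1}$ in $Y$ is therefore a real combination of $iH$ and $iE$. Let $\mathcal U(\theta)$ be the coefficient of $iE$. It is a real-analytic function on $\mathbb T^g$, and the first term of the Neumann series gives, uniformly in $\theta$,
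$$\mathcal U=\sum_{j=1}^gA_j\cos\theta_j+O(|A|^2).\tag{14}$$

**Lemma 3.** *Let $\theta_j=\kappa_jx+w_jt+\gamma_j$ with arbitrary real $\gamma_1,\dots,\gamma_g$. Then $u=\mathcal U(\theta)$ solves (1). If all $A_j\ne0$, its rank is exactly $g$.*

*Proof.* Put $\Psi=Ye^{i(px+\Omega t)H/2}$ and $S=YHY^{-1}=\Psi H\Psi^{-1}$. By (11) and (13), on $\partial\Delta_j$,
$$\Psi=\Big(Y_je^{i\theta_jH/2}e^{i(p_jx+\Omega_jt)N_j/2}\Big)\Big(T_je^{-i\gamma_jH/2}\Big),$$
where $\gamma_{-j}=-\gamma_j$. The first factor is holomorphic and invertible in $\Delta_j$, and the second is independent of $x$ and $t$. So $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are entire in $\lambda$. Their behavior at infinity gives
$$X:=\Psi_x\Psi^{-1}=\tfrac i2(\lambda S)_+=\tfrac{i\lambda}2H+uJ,\qquad \Psi_t\Psi^{-1}=-\tfrac i2(\lambda^3S)_+,\tag{15}$$
where $(\cdot)_+$ is the polynomial part.

The relations $S_x=[X,S]$ and $S^2=I$ say that
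$$S=\alpha H-\frac{2ib}\lambda J-\frac{2b_x}{\lambda^2}E,\tag{16}$$
where
$$\lambda^2\alpha_x=-4ub_x,\qquad b_{xx}+\lambda^2b=\lambda^2u\alpha,\qquad \alpha^2+\frac{4b^2}{\lambda^2}+\frac{4b_x^2}{\lambda^4}=1 .$$
By the symmetry of $Y$, both $\alpha$ and $b$ are even in $\lambda$. Write $\alpha=1+\sum_{m\ge1}\alpha_m(-\lambda^2)^{-m}$ and $b=\sum_{m\ge1}b_m(-\lambda^2)^{1-m}$. The first two equations give
$$b_1=u,\qquad \alpha_{m,x}=4ub_{m,x},\qquad b_{m+1}=b_{m,xx}+u\alpha_m,$$
so that $b_{m+1,x}=\Phi b_{m,x}$. The third shows inductively that $\alpha_m$ is a differential polynomial without constant term. Hence $b_m=G_m$. By (15),
$$Y_tY^{-1}=\tfrac i2\big(\lambda^3S-(\lambda^3S)_+\big)-\tfrac i2(\Omega+\lambda^3)S.$$
The coefficient of $\lambda^{-1}E$ in this identity is $iu_t=i\,\partial_xG_2$, which is (1).

*The rank is at most $g$.* Let $h=\prod_{j=1}^gr_jr_{-j}$. It is even, independent of $x$ and $t$, and has leading term $\lambda^{2g}$. By (13), $r_jS$ is conjugate to $N_j$ by a matrix that is holomorphic and invertible in $\Delta_j$. So $hS$ is a polynomial in $\lambda$. By (16), the coefficient of $\lambda^0$ in $hb$ vanishes. This expresses $G_{g+1}$ as a constant combination of $G_1,\dots,G_g$. As in Lemma 1, the rank is at most $g$.

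*The rank is at least $g$.* Let the rank be $r$, with $K_{r+1}=\sum_{j\le r}a_jK_j$. Put
$$\chi=(-\lambda^2)^r-\sum_{j=1}^ra_j(-\lambda^2)^{j-1},\qquad W=(\lambda\chi S)_+ .$$
The coefficient of $\lambda^0$ in $\chi b_x$ is zero. By (16), the coefficient $C$ of $\lambda^{-1}$ in $\lambda\chi S$ is then a multiple of $H$. Taking polynomial parts in $(\lambda\chi S)_x=[X,\lambda\chi S]$ gives
$$W_x-[X,W]=\tfrac i2[H,C]=0.$$
Fix $t$. Then $\Psi^{-1}W\Psi$ is independent of $x$, so the off-diagonal entries of $Y^{-1}WY$ depend on $x$ through the factors $e^{\pm ipx}$. These entries are meromorphic at $\lambda=\infty$ for every $x$, so they vanish. As $W$ is traceless, $W=\beta(\lambda)S$ for a scalar function $\beta$.

Now $\beta h=\frac12\operatorname{tr}(W\,hS)$ is a polynomial, and $\beta^2=-\det W$ is a polynomial of degree $4r+2$. The polynomial $h^2$ has the $4g$ simple roots $\pm\lambda_j\pm iA_j$. Since $\beta^2h^2$ is the square of a polynomial, each of these is also a root of $\beta^2$. Hence $4r+2\ge4g$, and so $r\ge g$. ∎

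### 4.2. $n$-wave solutions

*Proof of Theorem 2.* By (12) and (14), there are open discs $O_1,\dots,O_g\subset\mathbb R^2$ with the following property. Every choice of $(\kappa_j,w_j)\in O_j$ is realized by parameters $\lambda_j$ and $A_j>0$ that depend on it analytically, the $\kappa_j$ are positive and distinct, and the error term in (14) is smaller than $\frac12\min_jA_j$. Indeed, it suffices to work near a point where all $A_j$ are equal and small.

For $R\ge1$ consider the linear map
$$\mathbb R^n\to\mathbb R^2,\qquad \ell\mapsto\big(\ell\cdot k^0/R,\ \ell\cdot\omega^0/R^3\big).$$
It is onto and has norm $O(1/R)$. The preimage of each $O_j$ therefore contains a ball whose radius tends to infinity with $R$. For large $R$, this ball contains an integer point together with its neighbors along the $n$ axes, and these points span $\mathbb R^n$. As $g\ge n$, we can successively choose $\ell_j\in\mathbb Z^n$ in the preimage of $O_j$ so that $\ell_1,\dots,\ell_g$ span $\mathbb R^n$.

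For $(k,\omega)$ near $(k^0,\omega^0)$ define
$$U(\xi;k,\omega)=R\,\mathcal U(\ell_1\cdot\xi,\dots,\ell_g\cdot\xi),\qquad \kappa_j=\frac{\ell_j\cdot k}R,\quad w_j=\frac{\ell_j\cdot\omega}{R^3}.\tag{17}$$
This function is real-analytic in $(\xi,k,\omega)$ and $2\pi$-periodic in each $\xi_i$. The scaling $u\mapsto Ru(Rx,R^3t)$ preserves both (1) and the rank. So by Lemma 3, $U(kx+\omega t+c)$ is a solution of rank $g$ for every $c$.

The vectors $\pm\ell_j$ are distinct, because the numbers $\pm\kappa_j$ are. By our bound on the error in (14), the Fourier coefficient of $U$ at each $\ell_j$ is nonzero. Since the $\ell_j$ span $\mathbb R^n$, the functions $U_{\xi_i}$ are linearly independent. Thus (17) is a full family. Finally, (4) would force the rank to be at most $n$. ∎

Adding $u_{k_i}$ and $u_{\omega_i}$ to the right side of (4) does not restore it as an identity in $x$, $t$ and $c$. These derivatives contain the secular terms $xU_{\xi_i}$ and $tU_{\xi_i}$, while $K_m$ contains none. What the $n$-wave form conceals are $g-n$ of the phase constants $\gamma_j$.

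In [5], relation (4) is written for the potential equation $v_t=v_{xxx}+2v_x^3$, and the counterexamples apply there too. By its symmetries, $Y|_{\lambda=0}$ is a rotation $e^{\mathcal V(\theta)J}$ close to $I$. Since $p(0)=\Omega(0)=0$, equations (15) at $\lambda=0$ give $\mathcal V_x=u$ and $\mathcal V_t=G_2$. Hence $v=\mathcal V(\ell_1\cdot\xi,\dots,\ell_g\cdot\xi)$ is a periodic $n$-wave of the potential equation with $v_x=U$. Relation (4) for $v$ would imply (4) for $U$ by differentiation in $x$.

### 4.3. A two-wave example

For small $\epsilon>0$ take $n=2$, $R=1$ and
$$k=(1,2),\qquad \omega=-(1,8)+\tfrac32(2g-1)\epsilon^2\,(1,2),\qquad \ell_j=\Big(\frac{4j-j^3}3,\ \frac{j^3-j}6\Big)\in\mathbb Z^2 .$$
Then $\kappa_j=j$ and $w_j=-j^3+\frac32(2g-1)\epsilon^2j$, so (12) gives $A_j=\epsilon+O(\epsilon^3)$. For $g=3$, the exact solution (17) has the expansion
$$U=\epsilon\big(\cos\xi_1+\cos\xi_2+\cos(4\xi_2-5\xi_1)\big)+O(\epsilon^2),$$
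and therefore
$$K_m=(-1)^m\epsilon\big(\sin\xi_1+2^{2m-1}\sin\xi_2+3^{2m-1}\sin(4\xi_2-5\xi_1)\big)+O(\epsilon^2).$$
The independence of $K_1,K_2,K_3$ is visible here as a Vandermonde determinant, although the wave has only two centers. The solution persists for all nearby values of $k_1,k_2,\omega_1,\omega_2$.

## 5. Conclusions and discussions

For full families of periodic $n$-waves of the mKdV equation, both parts of the symmetry conjecture are now decided. The $K$- and $\tau$-symmetries always reduce to finitely many parameter translations, in the enlarged family of Proposition 2. The number of parameters is governed by the rank $g$, and for $n\ge2$ the possible ranks are exactly $n,n+1,n+2,\dots$. In particular, no bound in terms of $n$, $k$ and $\omega$ alone is possible in Theorem 1.

This also determines the reach of the method of [4,5] for finding multi-wave solutions. Among full families, the constraints (4) select precisely those with $g=n$ and miss the others. Every member of every full family satisfies a single constraint of the form (3).

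Theorem 1 requires periodic phases and analytic dependence on the parameters. For $n\ge3$, its proof also requires the frequencies to vary independently of the wave numbers. We have not decided whether the rank must be finite for $n\ge3$ when only the wave numbers are free.
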